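\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\gap}{\operatorname{Gap}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
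\newcommand{\cP}{\mathcal P}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfs}{\mathsf s}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title[Free energy barriers and tempering]{Free energy barriers determine the convergence of tempering chains in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral gaps of parallel and simulated tempering for Gibbs measures of $n$ particles with arbitrary weak pair interactions. If every particle interacts with about $\Delta$ others with strength $1/\Delta$, both gaps equal $\exp(-\Gamma+O(n\Delta^{-1}\log\Delta))$. Here $\Gamma$ is the largest barrier of the excess mean-field free energy, viewed as a function of the state and the temperature together. For dense interactions this identifies the gaps up to a factor polynomial in the dimension. No symmetry, mixture structure or nondegeneracy is assumed. We deduce that tempering mixes in polynomial time for the Ising, XY and Heisenberg ferromagnets on every dense graph. For exchangeable pair interactions we settle the conjecture of Bhatnagar and Randall on the order of the phase transition: started at infinite temperature, simulated tempering converges in polynomial time if and only if it meets no first-order transition.
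\end{abstract}

\maketitle

\section{Introduction}

We show that, for a large class of high-dimensional potentials, a single variational quantity gives matching upper and lower bounds on the spectral gaps of both tempering chains. Section~\ref{s:informal} describes the chains, this quantity and two consequences. Section~\ref{s:background} relates the results to earlier work.

\subsection{Informal statement of main result}\label{s:informal}

Let $S=\T^d$ with its uniform measure $m$. General compact spaces, including finite ones, are allowed in Section~\ref{s:main}. On $S^n$ consider the potential
\begin{equation}\label{e:U}
U(x)=\sum_{i}V_i(x_i)+\sum_{i<j}W_{ij}(x_i,x_j)
\end{equation}
and, at inverse temperature $\beta$, the Gibbs measure
\[
\pi_\beta(dx)=Z_\beta^{-1}e^{-\beta U(x)}\,m^{\otimes n}(dx).
\]
The aim is to sample from $\pi_B$ when $n$ is large. The number $B$ is fixed but arbitrary, so any number of phase transitions may lie between $0$ and $B$.

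Let $Q$ be the random walk on $S$ whose steps are uniform in a ball of fixed radius. The Metropolis chain $T_\beta$ picks a particle $i$ uniformly, moves $x_i$ according to $Q$, and accepts the resulting configuration $x'$ with probability $\min\{1,e^{-\beta(U(x')-U(x))}\}$. Fix $0\le b<B$ and use the ladder
\begin{equation}\label{e:ladder}
N=n,\qquad \beta_l=b+\frac lN(B-b),\qquad \pi_l=\pi_{\beta_l},\qquad 0\le l\le N.
\end{equation}
Each tempering chain stays where it is with probability $1/2$, and makes each of two moves with probability $1/4$.

\emph{Parallel tempering} $P_\pt$ has states $\bx=(x^0,\dots,x^N)$ and invariant measure $\pi_\pt=\bigotimes_l\pi_l$.
\begin{enumerate}
\item \textbf{Metropolis update.} Pick $l$ uniformly and update $x^l$ by $T_{\beta_l}$.
\item \textbf{Swap move.} Pick $l<N$ uniformly and exchange $x^l$ with $x^{l+1}$, subject to the Metropolis rule for $\pi_\pt$.
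\end{enumerate}

\emph{Simulated tempering} $P_\st$ has states $(l,x)$ and invariant measure $\pi_\st(l,dx)=\pi_l(dx)/(N+1)$.
\begin{enumerate}
\item \textbf{Metropolis update.} Update $x$ by $T_{\beta_l}$.
\item \textbf{Temperature update.} Propose $l+1$ or $l-1$ with equal probability, subject to the Metropolis rule for $\pi_\st$.
\end{enumerate}

Both chains are reversible and non-negative definite. For a kernel $P$ reversible with respect to $\pi$ we write $\cE(f)=\langle f,f-Pf\rangle_{L^2(\pi)}$ and $\gap(P)=\inf\cE(f)/\var_\pi(f)$, the infimum being over non-constant $f$.

The relevant landscape is defined on product measures. Let $\Ent(\rho)=\KL(\rho\,|\,m)$, and let $\cP$ be the set of probability measures on $S$ with $\Ent(\rho)<\infty$, with the total variation topology. We identify $\mu=(\mu_1,\dots,\mu_n)\in\cP^n$ with the product of its entries. The mean-field free energy, its minimum and its excess are
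\begin{equation}\label{e:I}
\begin{gathered}
F_\beta(\mu)=\beta\mu(U)+\sum_i\Ent(\mu_i),\qquad F^*(\beta)=\inf_{\cP^n}F_\beta,\\
I(\beta,\mu)=F_\beta(\mu)-F^*(\beta),\qquad (\beta,\mu)\in[b,B]\times\cP^n.
\end{gathered}
\end{equation}

\begin{definition}[Barrier]\label{d:barrier}
Let $I$ be a function with infimum $0$ on a path-connected space. The saddle height between two points, and the barrier of $I$, are
\[
H_I(z,z')=\inf_\omega\sup_t I(\omega(t)),\qquad
\Gamma(I)=\sup_{z,z'}\bigl[H_I(z,z')-I(z)-I(z')\bigr],
\]
where $\omega$ ranges over continuous paths from $z$ to $z'$. We write $\Gamma$ for the barrier of the function in~\eqref{e:I}.
\end{definition}

Note that the paths may change the temperature as well as the state.

\begin{theorem}\label{t:intro}
Suppose that $|V_i|\le L$ and that every $W_{ij}$ has Lipschitz norm at most $L/n$. There is a constant $C$, depending only on $d$, $Q$, $L$ and $B$, such that for all $n\ge2$ and $P\in\{P_\pt,P_\st\}$,
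\[
n^{-C}e^{-\Gamma}\le\gap(P)\le n^{C}e^{-\Gamma}.
\]
\end{theorem}

Thus the relaxation time is polynomial in the dimension exactly when $\Gamma=O(\log n)$. The mixing time from independent uniform particles is then polynomial too, since that initial law has density $e^{O(n^2)}$. Theorem~\ref{t:main} extends the estimate to sparser interactions.

The barrier can be computed in situations where the wells cannot be listed. We show that it vanishes for ferromagnets, whatever the graph.

\begin{corollary}\label{c:ferro}
Let $E$ be the edge set of any graph on $n$ vertices, let $b=0$, and let
\[
U(x)=-\frac1n\sum_{\{i,j\}\in E}\cos 2\pi(x_i-x_j),\qquad x\in\T^n.
\]
Both tempering chains have spectral gap at least $n^{-C}$, where $C$ does not depend on the graph. The same holds for Ising and Heisenberg spins.
\end{corollary}

The second consequence concerns identical particles, that is, $V_i=V$ and $W_{ij}=W/n$. Let $\cM$ be the phase diagram of the limit $n\to\infty$. It consists of the pairs $(\beta,\rho)$ such that $0\le\beta\le B$ and $\rho$ is an equilibrium state at $\beta$. At a continuous transition the new equilibrium states branch off from the old ones, while at a first-order transition they appear at a positive distance. Accordingly, we say that there is \emph{no first-order transition} if $\cM$ is connected.

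\begin{corollary}\label{c:order}
Let $b=0$, and start simulated tempering at level $0$ with independent uniform particles. If $\cM$ is connected, every inverse polynomial accuracy in total variation is reached in polynomial time. If $\cM$ is disconnected, some inverse polynomial accuracy requires exponential time, and both tempering chains have exponentially small spectral gap.
\end{corollary}

The starting point matters here. The spectral gap can be exponentially small even when $[0,B]$ contains no phase transition at all (Example~\ref{x:potts}).

We comment on the scope of these results. Nothing is assumed about the number of wells, their masses, or the Hessians at critical points. This is necessary for our purpose, because the free energy is degenerate at a continuous transition, and its basins split and move as the temperature changes. On the other hand, the degree $C$ depends on $B$. We therefore say nothing about the limit $B\to\infty$. Spin glasses, whose couplings have size $n^{-1/2}$, are also not covered.

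The proof does not partition the state space into basins. Instead we extract from the interaction its few strongly attractive modes $\Phi\colon S^n\to\R^k$, and multiply $\pi_\beta$ by the Gaussian windows $\exp(-|\Phi-y|^2/2)$. Each windowed measure has an almost convex interaction. It therefore satisfies a Poincar\'e inequality with an absolute constant, even if $y$ lies at a saddle, and its mass is given by the mean-field formula. The problem reduces to a path argument in the variables $(\beta,y)$, and a duality shows that this reduced landscape has barrier exactly $\Gamma$.

\subsection{Motivation and background}\label{s:background}

Parallel tempering~\cite{SW86,Geyer} and simulated tempering~\cite{MP92} were designed for systems with many degrees of freedom. The basic question about them is which potentials they sample efficiently.

In fixed dimension, Son~\cite{Son} proved spectral gap bounds polynomial in the temperature for nondegenerate double-well potentials under a condition on the masses of the wells, without assuming a mixture structure. Related results hold for sequential Monte Carlo~\cite{HIS} and annealed importance sampling~\cite{AIS}. The present paper was prompted by~\cite{Son}, whose constants depend on the dimension in an unspecified way. We ask the same question with the dimension as the large parameter.

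In high dimension, Woodard, Schmidler and Huber gave sufficient conditions for rapid mixing~\cite{WSHa} and for torpid mixing~\cite{WSHb}, in terms of a decomposition of the state space that has to be supplied. Mixtures of translates of a log-concave density are treated in~\cite{GLR}. For interacting systems, results have been obtained one model at a time. Madras and Zheng~\cite{MZ} proved rapid mixing for the Ising model on the complete graph, and L\"owe and Vermet~\cite{LV} for the Hopfield model with two patterns. Bhatnagar and Randall~\cite{BR} proved torpid mixing for the mean-field Potts model, and conjectured that the order of the phase transition is what separates the two behaviors (see~\cite[Section~1]{EKLV}). Ebbers, Kn\"opfel, L\"owe and Vermet~\cite{EKLV} confirmed this for the Blume--Emery--Griffiths model. They observed that a temperature-independent decomposition is already unavailable there. The conjecture fails for the random energy model~\cite{EL}, which lies outside our class.

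Other samplers avoid the obstruction by using the structure of the model. Examples are the modified interpolations of~\cite{BR} and of Rudzis~\cite{Rudzis}, and the algorithm of Koehler, Lee and Risteski~\cite{KLR} for approximately low-rank Ising models. Our concern is with the standard chains.

Several of our tools have precedents. The barrier in Definition~\ref{d:barrier} is the critical depth of simulated annealing, and our path argument follows Holley and Stroock~\cite{HS}. Gaussian decompositions along a few modes are used in~\cite{BB,KLR}. The closest work in method is that of Bauerschmidt, Bodineau and Dagallier~\cite{BBD}, who separate convex and attractive parts of the interaction to prove log-Sobolev inequalities when the free energy has a single well. The passage between our two landscapes is a form of Toland duality~\cite{Toland}. The local Poincar\'e inequality uses the discrete Bochner method~\cite{BCDP}; see~\cite{GSZ,LL,Schiller} for recent versions, some under one-sided spectral conditions. The static mean-field approximation for weak interactions is studied in~\cite{BM,JKR,Eldan}. We prove all the versions of these tools that we use.

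\subsection{Plan of the paper}

Section~\ref{s:main} gives the assumptions, the three theorems and four key lemmas. Section~\ref{s:reduction} constructs the modes and reduces the landscape, and Section~\ref{s:local} treats the windowed measures. The main theorem is proved in Section~\ref{s:paths}. Sections~\ref{s:ferro} and~\ref{s:order} deal with ferromagnets and with identical particles. Appendix~\ref{a:tools} transfers estimates between the two chains.

\section{Main results and the key lemmas}\label{s:main}

\subsection{Assumptions}

\begin{assumption}\label{a:space}
$S$ is a compact metric space, and $m$ is a Borel probability measure on $S$ that is not a point mass. The proposal kernel $Q$ is reversible with respect to $m$, and $\gap(Q)>0$.
\end{assumption}

This covers ball walks on tori and spheres, and spin flips on finite sets. We use the conventions $W_{ji}(t,s)=W_{ij}(s,t)$ and $W_{ii}=0$. Let $w_{ij}$ be the Lipschitz norm of $W_{ij}$, meaning its supremum norm plus the larger of its Lipschitz constants in the two variables.

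\begin{assumption}\label{a:weak}
The potential has the form~\eqref{e:U}, with measurable $V_i$. For some $L\ge1$ and $2\le\Delta\le n$, and all $i,j$,
\[
\|V_i\|_\infty\le L,\qquad w_{ij}\le\frac L\Delta,\qquad \sum_jw_{ij}\le L.
\]
\end{assumption}

For example, couplings of size $1/\Delta$ and arbitrary signs on a graph of maximum degree $\Delta$ are allowed. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $S,m,Q,L,B$, which may change from line to line.

\subsection{Main results}

The chains are those of Section~\ref{s:informal}, with the ladder~\eqref{e:ladder}.

\begin{theorem}\label{t:main}
Under Assumptions~\ref{a:space} and~\ref{a:weak}, for $P\in\{P_\pt,P_\st\}$,
\[
\Bigl|\log\frac1{\gap(P)}-\Gamma\Bigr|\le C\,\frac n\Delta\log\Delta .
\]
\end{theorem}

Theorem~\ref{t:intro} is the case $\Delta=n$. The error is $o(n)$ whenever $\Delta\to\infty$, so the exponential rate of the gap is determined on all graphs of diverging degree. Example~\ref{x:sharp} shows that an error of order $n/\Delta$ does occur.

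\begin{theorem}[Ferromagnets]\label{t:ferro}
Let $S$ be the unit sphere in $\R^d$, $d\ge1$, with its uniform measure, and let $b=0$. Suppose that
\[
U(x)=-\sum_{i<j}A_{ij}\,x_i\cdot x_j-\sum_i\eta_i\,x_i\cdot \omega_0,\qquad A_{ij}\ge0,\quad \eta_i\ge0,\quad \omega_0\in S,
\]
and that Assumptions~\ref{a:space} and~\ref{a:weak} hold. Then $\Gamma=0$. Consequently both chains have spectral gap at least $\exp(-Cn\Delta^{-1}\log\Delta)$.
\end{theorem}

For the third theorem let $b=0$, $V_i=V$ and $W_{ij}=W/n$ for $i\neq j$, where $V$ is continuous and $W$ is symmetric and Lipschitz. For $\beta\in[0,B]$ and $\rho\in\cP$ put
\[
\cF_\beta(\rho)=\beta\rho(V)+\frac\beta2\iint W\,d\rho\,d\rho+\Ent(\rho),\qquad
\cI(\beta,\rho)=\cF_\beta(\rho)-\inf_\cP\cF_\beta .
\]
The phase diagram is $\cM=\{\cI=0\}$. It contains the point $(0,m)$. Define
\[
\gamma=\Gamma(\cI),\qquad \gamma_0=\sup_{z\in\cM}H_\cI\bigl(z,(0,m)\bigr),
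\]
so that $0\le\gamma_0\le\gamma$. The \emph{hot start} is the law $\delta_0\otimes m^{\otimes n}$. Its density with respect to $\pi_\st$ is at most $N+1$.

\begin{theorem}[Identical particles]\label{t:order}
In this setting, and under Assumption~\ref{a:space}, $\gamma_0=0$ if and only if $\cM$ is connected. Moreover, the following hold for all large $n$ and $P\in\{P_\pt,P_\st\}$, with constants that may also depend on $V$ and $W$.
\begin{enumerate}
\item $n^{-C}e^{-\gamma n}\le\gap(P)\le n^Ce^{-\gamma n}$.
\item If the initial law $\lambda$ has density at most $D$ with respect to the invariant measure $\pi$ of $P$, then for all $t$,
\[
\|\lambda P^t-\pi\|_\TV\le D\Bigl(\exp\bigl(-t\,n^{-C}e^{-\gamma_0n}\bigr)+e^{-cn}\Bigr).
\]
\item If $\gamma_0>0$ and $\lambda$ is the hot start, then $\|\lambda P_\st^t-\pi_\st\|_\TV\ge n^{-C}$ for all $t\le n^{-C}e^{\gamma_0n}$.
\end{enumerate}
\end{theorem}

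Corollaries~\ref{c:ferro} and~\ref{c:order} are contained in Theorems~\ref{t:ferro} and~\ref{t:order}.

\subsection{Key lemmas}\label{s:key}

If $B>1$, we replace $U$ by $BU$ and rescale $\beta$. In the proofs we may thus assume $B\le1$. Put
\[
R=\frac n\Delta\log\Delta .
\]
For numbers or measures, $a\lesssim a'$ means $a\le e^{CR}a'$, and $a\approx a'$ means $a\lesssim a'\lesssim a$. Since $n/\Delta+\log n\le CR$, this notation absorbs factors $n^C$ and $e^{Cn/\Delta}$. For signed measures on $S$ we write $\|\sigma\|=|\sigma|(S)$ and $K(\sigma,\sigma')=\iint K\,d\sigma\,d\sigma'$.

The first lemma finds the directions in which the interaction is far from convex.

\begin{lemma}[Attractive modes]\label{l:modes}
There are an integer $k\le Cn/\Delta$ and measurable maps $\phi_i\colon S\to\R^k$ such that, for all finite signed measures $\sigma_1,\dots,\sigma_n$,
\begin{equation}\label{e:modes1}
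\sum_{i,j}W_{ij}(\sigma_i,\sigma_j)+\Bigl|\sum_i\sigma_i(\phi_i)\Bigr|^2\ge-\frac14\sum_i\|\sigma_i\|^2 .
\end{equation}
Moreover, with $\Phi(x)=\sum_i\phi_i(x_i)$,
\begin{equation}\label{e:modes2}
\sup_s|\phi_i(s)|^2\le\frac C\Delta,\qquad
\sum_j\sup_{s,t}|\phi_i(s)\cdot\phi_j(t)|^2\le\frac C\Delta,\qquad
|\Phi|^2\le Cn .
\end{equation}
\end{lemma}

Everything below holds for any choice of maps with these properties. Let $Y\subset\R^k$ be a closed ball of radius $C\sqrt n$ containing the range of $\Phi$, and let $X=[b,B]\times Y$. For $u=(\beta,y)\in X$ define the windowed measure
\[
\nu_u(dx)\propto e^{-E_u(x)}\,m^{\otimes n}(dx),\qquad E_u(x)=\beta U(x)+\tfrac12|\Phi(x)-y|^2,
\]
and the reduced landscape
\[
J(u)=\inf_{\mu\in\cP^n}\tilde I(u,\mu),\qquad \tilde I(u,\mu)=I(\beta,\mu)+\tfrac12|\mu(\Phi)-y|^2 .
\]
Since $|U|\le Cn$, each of $E_u(x)$, $\tilde I(u,\mu)$ and $J(u)$ changes by at most
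\begin{equation}\label{e:lip}
C\bigl(n|\beta-\beta'|+\sqrt n\,|y-y'|\bigr)
\end{equation}
when $u$ is replaced by $(\beta',y')$. In particular $J$ is continuous, and $\min_yJ(\beta,y)=0$ for every $\beta$. Segments in $\cP^n$ are always taken coordinatewise.

\begin{lemma}[Equivalence of landscapes]\label{l:dual}
For every $u=(\beta,y)\in X$ the functional $\tilde I(u,\cdot)$ has a unique minimizer $\mu_u$. The maps $\sfp(\beta,\mu)=(\beta,\mu(\Phi))$ and $\sfs(u)=(\beta,\mu_u)$ are continuous and have the following properties.
\begin{enumerate}
\item $J\circ\sfp\le I$ and $I\circ\sfs\le J$.
\item $I\le I(z)$ on the segment from $z$ to $\sfs\sfp z$, and $J\le J(u)$ on the segment from $u$ to $\sfp\sfs u$.
\item $\Gamma(I)=\Gamma(J)$. The map $\sfp$ is a homeomorphism from $\{I=0\}$ onto $\{J=0\}$, and $H_I(z,z')=H_J(\sfp z,\sfp z')$ for $z,z'\in\{I=0\}$.
\end{enumerate}
\end{lemma}

For a measure $\nu$ on $S^n$ let
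\[
\cD_\nu(f)=\sum_i\inf_{g}\int(f-g)^2\,d\nu,
\]
where the $i$-th infimum is over functions $g$ that do not depend on $x_i$. For a probability measure this is the sum of the expected one-site conditional variances. It is increasing and homogeneous in $\nu$.

\begin{lemma}[Windowed measures]\label{l:local}
There is a constant $\Delta_0$, depending only on $S$ and $L$, such that the following holds if $\Delta\ge\Delta_0$. For all $u=(\beta,y)\in X$ and all $f\in L^2(\nu_u)$,
\begin{gather}
\var_{\nu_u}(f)\le4\cD_{\nu_u}(f),\label{e:localPI}\\
e^{-|\Phi(x)-y|^2/2}\,\pi_\beta(dx)\approx e^{-J(u)}\,\nu_u(dx).\label{e:mass}
\end{gather}
\end{lemma}

The last lemma allows us to work with simulated tempering only.

\begin{lemma}[Transfer between the chains]\label{l:transfer}
We have $\gap(P_\pt)\le n^C\gap(P_\st)$. Conversely, suppose that $\alpha,\delta\ge0$ and
\begin{equation}\label{e:weak}
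\var_{\pi_\st}(f)\le\alpha\,\cE_\st(f)+\delta\|f\|_\infty^2
\end{equation}
for all bounded $f$. Then $P_\pt$ satisfies the same inequality with $n^C\alpha$ and $n^C\delta$ in place of $\alpha$ and $\delta$.
\end{lemma}

We will discretize $Y$ at scale $r=\sqrt n/\Delta$. Fix a maximal $r$-separated set $\Lambda\subset Y$. Every point of $Y$ is within distance $r$ of $\Lambda$, and comparing volumes gives
\begin{equation}\label{e:net}
|\Lambda|\le(C\Delta)^k\lesssim1 .
\end{equation}
Call $u,u'\in X$ \emph{close} if $|\beta-\beta'|\le C/n$ and $|y-y'|\le Cr$. For close points the quantity~\eqref{e:lip} is at most $CR$, so $e^{-J(u)}\approx e^{-J(u')}$ and $\nu_u\approx\nu_{u'}$.

\section{Reduction of the landscape (Proof of Lemmas~\ref{l:modes} and~\ref{l:dual})}\label{s:reduction}

The modes are eigenvectors of a discretized interaction matrix.

\begin{proof}[Proof of Lemma~\ref{l:modes}]
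Partition $S$ into nonempty Borel sets $S_1,\dots,S_q$ of diameter at most $1/(16L)$, and choose $s_a\in S_a$. Let $\mathsf A$ be the symmetric $nq\times nq$ matrix with entries $\mathsf A_{ia,ja'}=W_{ij}(s_a,s_{a'})$. On $S_a\times S_{a'}$ the function $W_{ij}$ differs from this entry by at most $w_{ij}/(8L)$. Put $\zeta_{ia}=\sigma_i(S_a)$. Since $\sum_jw_{ij}\le L$,
\begin{equation}\label{e:disc}
\sum_{i,j}W_{ij}(\sigma_i,\sigma_j)\ge\zeta^T\mathsf A\zeta-\frac18\sum_i\|\sigma_i\|^2,
\qquad |\zeta|^2\le\sum_i\|\sigma_i\|^2 .
\end{equation}

Each row of $\mathsf A$ has $\ell^1$ norm at most $qL$ and squared $\ell^2$ norm at most $qL^2/\Delta$. Let $-\lambda_1,\dots,-\lambda_k$ be the eigenvalues of $\mathsf A$ below $-1/8$, with orthonormal eigenvectors $v_1,\dots,v_k$. Then $k\le64\operatorname{Tr}\mathsf A^2\le64q^2L^2n/\Delta$. Define
\[
\phi_i(s)=\bigl(\sqrt{\lambda_p}\,v_p(ia)\bigr)_{p\le k}\quad\text{for }s\in S_a,
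\qquad \mathsf M=\sum_p\lambda_pv_pv_p^T .
\]
(If there is no such eigenvalue, take $k=1$, $\phi_i=0$ and $\mathsf M=0$.) Then $\phi_i(s)\cdot\phi_j(t)=\mathsf M_{ia,ja'}$ on $S_a\times S_{a'}$, so $|\sum_i\sigma_i(\phi_i)|^2=\zeta^T\mathsf M\zeta$. All eigenvalues of $\mathsf A+\mathsf M$ are at least $-1/8$, and~\eqref{e:modes1} follows from~\eqref{e:disc}.

The diagonal entries of $\mathsf A^2$ are at most $qL^2/\Delta$. Hence the first two bounds in~\eqref{e:modes2} follow from $\mathsf M\preceq8\mathsf A^2$ and $\mathsf M^2\preceq\mathsf A^2$. The third follows from $\|\mathsf M\|\le\|\mathsf A\|\le qL$.
\end{proof}

We record a convexity fact that is used several times. For $\rho_t=(1-t)\rho+t\rho'$, Pinsker's inequality gives
\begin{align*}
(1-t)\Ent(\rho)+t\Ent(\rho')-\Ent(\rho_t)&=(1-t)\KL(\rho\,|\,\rho_t)+t\KL(\rho'\,|\,\rho_t)\\
&\ge\tfrac12t(1-t)\|\rho-\rho'\|^2 .
\end{align*}
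Now add to $\sum_i\Ent(\mu_i)$ a bounded continuous quadratic functional whose second derivative in every direction $\sigma$ is at least $-\frac12\sum_i\|\sigma_i\|^2$. The sum $\Psi$ is strongly convex. Its minimizing sequences are therefore Cauchy in total variation. By lower semicontinuity of entropy it has a unique minimizer $\mu^*$, and
\begin{equation}\label{e:growth}
\Psi(\mu)-\Psi(\mu^*)\ge\frac14\sum_i\|\mu_i-\mu_i^*\|^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:dual}]
By~\eqref{e:modes1} and $0\le\beta\le1$, the preceding paragraph applies to $\tilde I(u,\cdot)$. This gives $\mu_u$, and~\eqref{e:growth} with~\eqref{e:lip} shows that $\sfs$ is continuous. The map $\sfp$ is continuous because $\Phi$ is bounded. Item~(1) follows from $I(\beta,\mu)\le\tilde I(u,\mu)$, which is an equality when $u=\sfp(\beta,\mu)$.

For item~(2), let $z=(\beta,\mu)$. The convex functional $\tilde I(\sfp z,\cdot)$ equals $I(z)$ at $\mu$ and is minimal at $\mu_{\sfp z}$. It is therefore at most $I(z)$ between these points, and it dominates $I(\beta,\cdot)$. Similarly, if $u=(\beta,y)$ and $y'$ lies between $y$ and $\mu_u(\Phi)$, then
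\[
J(\beta,y')\le\tilde I((\beta,y'),\mu_u)\le\tilde I(u,\mu_u)=J(u).
\]

For item~(3), map a path by $\sfp$ or by $\sfs$, and attach the segments from item~(2). This yields
\begin{gather*}
H_J(\sfp z,\sfp z')\le H_I(z,z')\le\max\{I(z),I(z'),H_J(\sfp z,\sfp z')\},\\
H_J(u,u')\le\max\{J(u),J(u'),H_I(\sfs u,\sfs u')\}.
\end{gather*}
Together with item~(1), these give $\Gamma(I)=\Gamma(J)$ and the equality of saddle heights on the zero set. Finally, $J(u)=0$ forces $I(\sfs u)=0$ and $\sfp\sfs u=u$. Likewise $I(z)=0$ forces $J(\sfp z)=0$ and, by uniqueness of the minimizer, $\sfs\sfp z=z$.
\end{proof}

\section{Spectral gap and mass of the windowed measures (Proof of Lemma~\ref{l:local})}\label{s:local}

The interaction of $\nu_u$ may have strongly repulsive directions, and its row sums need not be small. Dobrushin's condition is therefore not available. The next lemma needs only a one-sided bound.

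\begin{lemma}\label{l:convex}
There are absolute constants $\kappa_0\in(0,1)$ and $C_0$ with the following property. Let $\nu=Z^{-1}e^{-E}m^{\otimes n}$, where $E(x)=\sum_iv_i(x_i)+\sum_{i<j}K_{ij}(x_i,x_j)$ has bounded measurable terms. Put $K_{ji}(t,s)=K_{ij}(s,t)$ and $\kappa_{ij}=\|K_{ij}\|_\infty$. Suppose that $\sum_{j\ne i}\kappa_{ij}^2\le\kappa_0$ for all $i$, and that
\begin{equation}\label{e:onesided}
\sum_{i\ne j}K_{ij}(\sigma_i,\sigma_j)\ge-\frac12\sum_i\|\sigma_i\|^2
\end{equation}
for all signed measures $\sigma_i$. Then $\var_\nu(f)\le4\cD_\nu(f)$ for all $f\in L^2(\nu)$, and
\begin{equation}\label{e:nmf}
0\le\log Z+\min_{\mu\in\cP^n}\Bigl[\mu(E)+\sum_i\Ent(\mu_i)\Bigr]\le C_0\sum_{i\ne j}\kappa_{ij}^2 .
\end{equation}
\end{lemma}

\begin{proof}
All constants in this proof are absolute, and $\E$ is expectation under $\nu$. Let $\nu_i^x$ be the conditional law of $x_i$ given the other coordinates, and let $D_if=f-\nu_i^x(f)$. Then $\cD_\nu(f)=\sum_i\E(D_if)^2$. Let $\sigma_i$ be the signed measure with density $D_if$ with respect to $\nu_i^x$. It depends on the coordinates other than $x_i$, and $\E\|\sigma_i\|^2\le\E(D_if)^2$.

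\textbf{Step 1: A two-site estimate.} We claim that for $i\neq j$,
\begin{equation}\label{e:twosite}
\E[D_if\,D_jf]\ge\E K_{ij}(\sigma_i,\sigma_j)-C\kappa_{ij}^2\,\E\bigl[(D_if)^2+(D_jf)^2\bigr].
\end{equation}
Condition on the other $n-2$ coordinates, and write $(s,t)=(x_i,x_j)$, $K=K_{ij}$ and $\kappa=\kappa_{ij}\le1$. The conditional law is $p\propto e^{-K}p_0$ for some product law $p_0=\rho\otimes\rho'$. The densities of $p$, $p(\cdot\,|\,t)$ and $p(\cdot\,|\,s)$ with respect to $p_0$, $\rho$ and $\rho'$ lie between $e^{-2\kappa}$ and $e^{2\kappa}$. Decompose
\[
f=\text{const}+a(s)+a'(t)+g(s,t),
\]
where under $p_0$ the functions $a,a'$ have mean zero and $g$ has mean zero in each variable. Norms of functions are taken in $L^2(p_0)$. Put $M^2=\|a\|^2+\|a'\|^2+\|g\|^2$ and $\epsilon=\|g\|+\kappa M$.

We have $D_if=a+g+e(t)$ and $D_jf=a'+g+e'(s)$, where $e(t)=-\int(a+g)\,p(ds\,|\,t)$ and $e'$ is defined symmetrically. Both $e$ and $e'$ have norm $O(\kappa M)$. The expansion
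\[
p(dt\,|\,s)=\Bigl(1-K(s,t)+\int K(s,\cdot)\,d\rho'+O(\kappa^2)\Bigr)\rho'(dt)
\]
shows that $e'(s)$ equals $\int K(s,t)a'(t)\,\rho'(dt)$ up to an error of norm $O(\kappa\epsilon)$. Under $p$, the function $D_if$ is orthogonal to $a'(t)$. Hence
\begin{align*}
\int D_if\,D_jf\,dp&=\int(a+g+e)(g+e')\,dp_0+O(\kappa M\epsilon)\\
&=\|g\|^2+K(a\rho,a'\rho')+O(\kappa M\epsilon).
\end{align*}
Next, $\|\sigma_i-a\rho\|$ and $\|\sigma_j-a'\rho'\|$ are functions of $t$ and of $s$ with $L^2$ norm $O(\epsilon)$. Therefore
\[
\int K(\sigma_i,\sigma_j)\,dp=K(a\rho,a'\rho')+O(\kappa M\epsilon).
\]
The difference of the last two displays is at least $\|g\|^2-C\kappa M\|g\|-C\kappa^2M^2\ge-C'\kappa^2M^2$. By orthogonality under $p_0$ we have $M^2\le\|D_if\|^2+\|D_jf\|^2$. Using $p_0\le e^2p$ and averaging over the conditioning proves~\eqref{e:twosite}.

\textbf{Step 2: The Poincar\'e inequality.} The operator $\mathcal L=\sum_iD_i$ is bounded, self-adjoint and non-negative on $L^2(\nu)$, and $\langle f,\mathcal Lf\rangle=\cD_\nu(f)$. Sum~\eqref{e:twosite} over $i\ne j$ and apply~\eqref{e:onesided} for each $x$. If $\kappa_0$ is small enough, this gives
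\[
\E(\mathcal Lf)^2\ge\bigl(1-\tfrac12-2C\kappa_0\bigr)\cD_\nu(f)\ge\tfrac14\langle f,\mathcal Lf\rangle .
\]
Thus $\mathcal L$ has no spectrum in $(0,1/4)$. Its kernel consists of the constants, since $\nu$ is equivalent to a product measure. This proves the first assertion.

\textbf{Step 3: The partition function.} By Section~\ref{s:reduction}, the minimum in~\eqref{e:nmf} is attained at some $\mu$. Minimizing in one coordinate at a time shows that
\[
\mu_i\propto\exp\Bigl(-v_i-\sum_{j\ne i}\int K_{ij}(\cdot,t)\,\mu_j(dt)\Bigr)m .
\]
Let $\bar K_{ij}(s,t)=K_{ij}(\delta_s-\mu_i,\delta_t-\mu_j)$ and $\bar K(x)=\sum_{i<j}\bar K_{ij}(x_i,x_j)$. Then $\nu\propto e^{-\bar K}\mu$ and $\mu(\bar K)=0$. The middle quantity in~\eqref{e:nmf} equals $\KL(\mu\,|\,\nu)$, and
\[
0\le\KL(\mu\,|\,\nu)\le\KL(\mu\,|\,\nu)+\KL(\nu\,|\,\mu)=-\E\bar K .
\]
In the same way $\nu_i^x\propto e^{-h_i}\mu_i$, where $h_i=\sum_{j\ne i}\bar K_{ij}(\cdot,x_j)$ and $\mu_i(h_i)=0$. Put $\tau_i=\nu_i^x-\mu_i$. By Pinsker's inequality,
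\[
-2\E\bar K=-\sum_i\E\,\nu_i^x(h_i)=\sum_i\E\bigl[\KL(\mu_i\,|\,\nu_i^x)+\KL(\nu_i^x\,|\,\mu_i)\bigr]\ge\sum_i\E\|\tau_i\|^2 .
\]
With the conditioning of Step~1, both $\int\bar K_{ij}\,dp$ and $\bar K_{ij}(\nu_i^x,\nu_j^x)=K_{ij}(\tau_i,\tau_j)$ are within $O(\kappa_{ij}^2)$ of $\bar K_{ij}(\rho,\rho')$. Using~\eqref{e:onesided} and the previous display, we obtain
\[
-2\E\bar K\le-\sum_{i\ne j}\E K_{ij}(\tau_i,\tau_j)+C\sum_{i\ne j}\kappa_{ij}^2\le-\E\bar K+C\sum_{i\ne j}\kappa_{ij}^2 .
\]
This proves~\eqref{e:nmf}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:local}]
The pair terms of $E_u$ are $K_{ij}(s,t)=\beta W_{ij}(s,t)+\phi_i(s)\cdot\phi_j(t)$. By Lemma~\ref{l:modes},
\[
\sum_{j\ne i}\kappa_{ij}^2\le\frac C\Delta,\qquad
\sum_{i\ne j}K_{ij}(\sigma_i,\sigma_j)\ge-\Bigl(\frac14+\frac C\Delta\Bigr)\sum_i\|\sigma_i\|^2 .
\]
So Lemma~\ref{l:convex} applies when $\Delta\ge\Delta_0$, and gives~\eqref{e:localPI}. For a product measure $\mu$,
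\[
\mu(E_u)+\sum_i\Ent(\mu_i)=F^*(\beta)+\tilde I(u,\mu)+\frac12\sum_i\mu_i\bigl(|\phi_i-\mu_i(\phi_i)|^2\bigr),
\]
and the last sum is at most $Cn/\Delta$. Hence~\eqref{e:nmf} gives
\begin{equation}\label{e:Zu}
\int e^{-E_u}\,dm^{\otimes n}\approx e^{-F^*(\beta)-J(u)} .
\end{equation}
By~\eqref{e:net} and $r^2\le n/\Delta$,
\begin{equation}\label{e:unity}
\sum_{y\in\Lambda}e^{-|\Phi(x)-y|^2/2}\approx1\qquad\text{for every }x .
\end{equation}
Also $\sum_{y\in\Lambda}e^{-J(\beta,y)}\approx1$, because $\min_YJ(\beta,\cdot)=0$. Summing~\eqref{e:Zu} over $y\in\Lambda$ therefore gives $Z_\beta\approx e^{-F^*(\beta)}$. Dividing~\eqref{e:Zu} by $Z_\beta$ gives~\eqref{e:mass}.
\end{proof}

\section{Paths and bottlenecks (Proof of Theorem~\ref{t:main})}\label{s:paths}

Moving one particle changes $U$ by at most $4L$, and $|\log(d\pi_{l+1}/d\pi_l)|\le C$. So every acceptance probability within the ladder is at least $c$, and every one-site conditional law of $\pi_l$ lies between $cm$ and $Cm$. Write $f_l=f(l,\cdot)$. Since $\gap(Q)>0$, it follows that
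\begin{equation}\label{e:form}
\sum_{l\le N}\cD_{\pi_l}(f_l)+\sum_{l<N}\int(f_{l+1}-f_l)^2\,d\pi_l\le Cn^2\,\cE_\st(f).
\end{equation}

A \emph{vertex} is a point $v=(\beta_l,y)$ with $0\le l\le N$ and $y\in\Lambda$. The number of vertices is $\lesssim1$. Two vertices are \emph{adjacent} if $|l-l'|\le1$ and $|y-y'|\le3r$. To \emph{round} a point of $X$, we replace $\beta$ by the largest $\beta_l\le\beta$, and $y$ by a nearest point of $\Lambda$.

In the next two lemmas $\Delta\ge\Delta_0$. By~\eqref{e:mass} and~\eqref{e:unity}, for every vertex $v$ at level $l$,
\begin{equation}\label{e:mixture}
e^{-J(v)}\nu_v\lesssim\pi_l\lesssim\sum_{y\in\Lambda}e^{-J(\beta_l,y)}\,\nu_{(\beta_l,y)} .
\end{equation}
We write $\bar f(v)=\nu_v(f_l)$.

\begin{lemma}[Paths]\label{l:path}
For all $f$, every vertex $v$ at level $l$, and every vertex $v_0$,
\[
\int\bigl(f_l-\bar f(v_0)\bigr)^2\,d\nu_v\lesssim e^{H_J(v,v_0)}\,\cE_\st(f).
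\]
\end{lemma}

\begin{proof}
By~\eqref{e:localPI}, \eqref{e:mixture} and~\eqref{e:form},
\begin{equation}\label{e:vertex}
\var_{\nu_v}(f_l)\le4\cD_{\nu_v}(f_l)\lesssim e^{J(v)}\cE_\st(f).
\end{equation}
If $v'$ is adjacent to $v$ and has level $l'$, then $\nu_{v'}\approx\nu_v$. Thus
\begin{align*}
\bigl(\bar f(v')-\bar f(v)\bigr)^2&\le\int\bigl(f_{l'}-\bar f(v)\bigr)^2d\nu_{v'}\\
&\lesssim\int(f_{l'}-f_l)^2\,d\nu_v+\var_{\nu_v}(f_l)\lesssim e^{J(v)}\cE_\st(f).
\end{align*}
Take a continuous path from $v$ to $v_0$ on which $J\le H_J(v,v_0)+1$. Sample it finely, round the sample points, and erase loops. The result is a path of $\lesssim1$ adjacent vertices on which $J\le H_J(v,v_0)+CR$. By the Cauchy--Schwarz inequality, $(\bar f(v)-\bar f(v_0))^2\lesssim e^{H_J(v,v_0)}\cE_\st(f)$. Add~\eqref{e:vertex} and use $J(v)\le H_J(v,v_0)$.
\end{proof}

\begin{lemma}[Bottlenecks]\label{l:cut}
There is a constant $C_1$ with the following property. Let $O$ be a connected component of $\{J<h\}\subset X$, and let $\chi(l,x)=\one_O(\beta_l,\Phi(x))$. Then $\cE_\st(\chi)\lesssim e^{-h}$. If $u\in O$ and $J(u)\le h-C_1R$, then $\pi_\st(\chi=1)\gtrsim e^{-J(u)}$.
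\end{lemma}

\begin{proof}
Every segment from $O$ to $X\setminus O$ contains a point where $J\ge h$. Let $\Lambda_l=\{y\in\Lambda:J(\beta_l,y)\ge h-CR\}$, with $C$ sufficiently large, and put
\[
G_l(x)=\sum_{y\in\Lambda_l}e^{-|\Phi(x)-y|^2/2}.
\]
By~\eqref{e:mass}, $\pi_l(G_l)\lesssim e^{-h}$.

One step of the chain changes $\beta$ by at most $1/n$, and $\Phi$ by at most $C/\sqrt\Delta\le Cr$. If a step from $(l,x)$ can change $\chi$, then $(\beta_l,\Phi(x))$ is close to a point where $J\ge h$. Hence $\Phi(x)$ is within distance $r$ of $\Lambda_l$, and $G_l(x)\gtrsim1$. Markov's inequality now gives $\cE_\st(\chi)\lesssim e^{-h}$.

For the second assertion, round $u$ to $v=(\beta_l,y)$. If $C_1$ is large, then $J<h$ on the segment from $u$ to $v$, so $v\in O$. Suppose that $\chi(l,x)=0$. The segment from $y$ to $\Phi(x)$ contains a point $y'$ with $J(\beta_l,y')\ge h$, and $|\Phi(x)-y'|\le|\Phi(x)-y|$. Rounding $y'$ shows that $e^{-|\Phi(x)-y|^2/2}\lesssim G_l(x)$. Integrating over such $x$ and using~\eqref{e:mass}, we obtain
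\[
e^{-J(v)}\,\nu_v(\chi_l=0)\lesssim e^{-h}.
\]
For large $C_1$ this gives $\nu_v(\chi_l=1)\ge1/2$. The first bound in~\eqref{e:mixture} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:transfer} with $\delta=0$, it is enough to treat $P_\st$. Since this chain is lazy, its gap is at most $1$.

Suppose first that $\Delta<\Delta_0$, so that $R\ge cn$. The entropy does not increase along the segment from $z$ to $(b,m^{\otimes n})$, and the other terms of $I$ are $O(n)$. Hence $0\le\Gamma\le Cn$. Each $\pi_l$ has density $e^{O(n)}$ with respect to $m^{\otimes n}$. So~\eqref{e:form} and the Efron--Stein inequality give $\gap(P_\st)\ge e^{-Cn}$, which proves the theorem in this case.

Now let $\Delta\ge\Delta_0$, and recall from Lemma~\ref{l:dual} that $\Gamma=\Gamma(J)$. Round a zero of $J$ to a vertex $v_0$, so that $J(v_0)\le CR$. By~\eqref{e:mixture} and Lemma~\ref{l:path},
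\begin{align}
\var_{\pi_\st}(f)&\lesssim\sum_{v=(\beta_l,y)}e^{-J(v)}\int\bigl(f_l-\bar f(v_0)\bigr)^2\,d\nu_v\label{e:sum}\\
&\lesssim\sum_ve^{H_J(v,v_0)-J(v)}\,\cE_\st(f)\lesssim e^\Gamma\cE_\st(f).\notag
\end{align}
Thus $\gap(P_\st)\gtrsim e^{-\Gamma}$.

For the opposite bound we may assume that $\Gamma>C_1R+1$. Choose $u,u'\in X$ such that $h=H_J(u,u')$ satisfies $h-J(u)-J(u')\ge\Gamma-1$. The components of $\{J<h\}$ are relatively open in the convex set $X$, so they are path connected. Hence $u$ and $u'$ lie in different components. Apply Lemma~\ref{l:cut} to both, and let $\chi$ be the indicator belonging to $u$. Then
\[
\gap(P_\st)\le\frac{\cE_\st(\chi)}{\pi_\st(\chi=1)\,\pi_\st(\chi=0)}\lesssim e^{-h+J(u)+J(u')}\lesssim e^{-\Gamma}.\qedhere
\]
\end{proof}

\section{Ferromagnets have no barrier (Proof of Theorem~\ref{t:ferro})}\label{s:ferro}

We show that every metastable state of a ferromagnet has higher energy than the equilibrium states. Heating then lowers its excess free energy, so it cannot be a trap for tempering. The description of the equilibrium states in Step~1 is the classical one by monotone iteration.

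\begin{proof}[Proof of Theorem~\ref{t:ferro}]
Extend $A$ to a symmetric matrix with zero diagonal. For $h\in\R^d$ let $m_h\propto e^{h\cdot s}m(ds)$. Its mean is $g(|h|)h/|h|$, where $g$ is strictly increasing, $g(0)=0$ and $g'(0)=1/d$. Let $z_1,z_2,\dots$ be the positive zeros of the Bessel function of order $d/2-1$. The product formula $\int e^{h\cdot s}\,m(ds)=\prod_p(1+|h|^2/z_p^2)$ gives
\[
\frac{g(t)}t=\sum_p\frac2{t^2+z_p^2},
\]
which is strictly decreasing in $t>0$.

Write $\bar\mu_i$ for the mean of $\mu_i$. Call $\mu$ \emph{stationary} at $\beta$ if $\mu_i=m_{h_i}$ for all $i$, where $h_i=\beta(\sum_jA_{ij}\bar\mu_j+\eta_i\omega_0)$. As a function of one $\mu_i$, the free energy is the entropy plus an affine term. So every local minimizer of $F_\beta$ is stationary. Global minimizers exist by Lemma~\ref{l:dual}. At $\beta=0$ the only stationary state is $m^{\otimes n}$.

\textbf{Step 1: Stationary states.} Let $\beta>0$. The map $\Psi(a)_i=g(\beta(Aa+\eta)_i)$ is continuous and monotone on $[0,1]^n$. Its iterates from $(1,\dots,1)$ decrease to a fixed point $a^+=a^+(\beta)$, which dominates every $a$ with $a\le\Psi(a)$. By the triangle inequality, every stationary $\mu$ therefore satisfies $|\bar\mu_i|\le a_i^+$ for all $i$. It follows that
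\begin{equation}\label{e:energy}
\mu(U)\ge E^+(\beta):=-\sum_{i<j}A_{ij}a_i^+a_j^+-\sum_i\eta_ia_i^+ .
\end{equation}

Consider a connected component $\mathcal C$ of the graph $\{A_{ij}>0\}$, with Perron eigenvalue $\lambda$ and positive eigenvector $v$. On $\mathcal C$, a fixed point $a$ of $\Psi$ is either identically zero or everywhere positive. In the second case $a=a^+$ on $\mathcal C$. Indeed, if $t=\min_{\mathcal C}a_i/a_i^+$ were less than $1$, then
\[
a_i\ge g\bigl(t\beta(Aa^++\eta)_i\bigr)>ta_i^+\qquad\text{for all }i\in\mathcal C,
\]
contradicting the definition of $t$.

If $\eta=0$ on $\mathcal C$ and $\beta\lambda\le d$, then $a^+=0$ on $\mathcal C$. To see this, pair the fixed point equation with $v$ and use $g(t)<t/d$ for $t>0$. In all other cases, a global minimizer cannot have $\bar\mu_i=0$ throughout $\mathcal C$. If $\eta\not\equiv0$ on $\mathcal C$, this follows from stationarity. If $\eta=0$ on $\mathcal C$ and $\beta\lambda>d$, such a minimizer would equal $m$ on $\mathcal C$. Replacing it there by $m_{\epsilon v_i\omega_0}$ changes $F_\beta$ by $\epsilon^2|v|^2(d-\beta\lambda)/(2d^2)+o(\epsilon^2)$, which is negative for small $\epsilon$.

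Now take a global minimizer, and apply an orthogonal map to each $\mu_i$ so that its mean points along $\omega_0$. This preserves the entropy and does not increase the energy. The result is again a minimizer, so it is stationary and has the same energy as before. Hence $(|\bar\mu_i|)_i$ is a fixed point of $\Psi$. By the last two paragraphs it equals $a^+$. Thus every global minimizer attains equality in~\eqref{e:energy}.

Equality in~\eqref{e:energy} holds exactly when $\bar\mu_i=a_i^+\omega_{\mathcal C}$ on each component, for unit vectors $\omega_{\mathcal C}$ with $\omega_{\mathcal C}=\omega_0$ whenever $\eta\not\equiv0$ on $\mathcal C$. Each such choice determines one stationary state, and by symmetry these states have the same free energy. They are therefore precisely the global minimizers. In particular, \eqref{e:energy} is strict for every other stationary state.

\textbf{Step 2: The zero set of $I$ is connected.} Put $a^+(0)=0$. The function $F^*$ is continuous, and $F_\beta(\bigotimes_im_{h_i})$ is continuous in $\beta$ and the $h_i$. The fields $h_i$ of stationary states are bounded. So limit points of minimizers are minimizers, and by Step~1 the functions $a^+$ and $E^+$ are continuous on $[0,B]$. Keeping the vectors $\omega_{\mathcal C}$ fixed and decreasing $\beta$ joins any point of $\{I=0\}$ to $(0,m^{\otimes n})$ within that set.

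\textbf{Step 3: There is no trap.} Suppose that $\Gamma=\Gamma(J)>0$. Then $\{J<h\}$ has at least two components for some $h>0$. The zero set of $J$ is connected, by Step~2 and Lemma~\ref{l:dual}. Hence some component $O$ contains no zero. Since $J=h$ on the relative boundary of $O$, the minimum of $J$ over $\overline O$ is attained at some $u\in O$, and $J(u)>0$.

Let $z=\sfs u=(\beta,\mu)$. By Lemma~\ref{l:dual}(2), $\sfp z\in O$. For every $z'$ near $z$, including $z$ itself, we then have $\sfp z'\in O$, and
\[
I(z')\ge J(\sfp z')\ge J(u)\ge I(z).
\]
So $z$ is a local minimizer of $I$, and $I(z)=J(u)>0$. Thus $\mu$ is stationary but is not a global minimizer. This implies $\beta>0$ and $\mu(U)>E^+(\beta)$.

For $\beta'<\beta$, evaluating $F_\beta$ at a minimizer of $F_{\beta'}$ gives $F^*(\beta)\le F^*(\beta')+(\beta-\beta')E^+(\beta')$. Therefore
\[
I(\beta',\mu)-I(\beta,\mu)\le(\beta-\beta')\bigl(E^+(\beta')-\mu(U)\bigr).
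\]
The right side is negative for $\beta'$ near $\beta$, contradicting local minimality. Hence $\Gamma=0$, and the bound on the gaps follows from Theorem~\ref{t:main}.
\end{proof}

\begin{example}[An error of order $n/\Delta$ occurs]\label{x:sharp}
Let $n$ be large and let $\Delta\ge\sqrt n$ divide $n$. Take Ising spins on $n/\Delta$ disjoint cliques of size $\Delta$, with $A_{ij}=1/\Delta$ inside the cliques, $\eta_i=1/\Delta$, $\omega_0=1$, $b=0$ and $B=3$. By Theorem~\ref{t:ferro}, $\Gamma=0$.

Under $\pi_\beta$ the cliques are independent, and each is a Curie--Weiss measure reweighted by a bounded factor. Let $a_\beta>0$ solve $a=\tanh\beta a$. Uniformly in $\beta\in[2,3]$, the average spin of a clique lies outside any fixed neighborhood of $\{\pm a_\beta\}$ with probability at most $e^{-c\Delta}$. It is therefore positive with probability $p(\beta)+o(1)$, where $p(\beta)=(1+e^{-2\beta a_\beta})^{-1}$ is strictly increasing.

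Consider the event that $\beta_l\ge2$ and that a fraction at least $(p(2)+p(3))/2$ of the cliques is positive. By Hoeffding's inequality at level $N$, this event has $\pi_\st$-probability at least $c/n$. Its complement has probability at least $1/2$. To leave the event, the chain must either change the sign of a clique, or move down from the lowest level with $\beta_l\ge2$. In stationarity these transitions have probability at most $ne^{-c\Delta}$ and $e^{-cn/\Delta}$, respectively. Hence $\gap(P_\st)\le Cn^2e^{-cn/\Delta}$.
\end{example}

\section{The order of the phase transition (Proof of Theorem~\ref{t:order})}\label{s:order}

Here $\Delta=n$, so $\lesssim$ hides only powers of $n$. Let $L\geq 1$ bound $\|V\|_\infty$ and the Lipschitz norm of $W$. We first choose modes that do not depend on $n$.

Use the partition from the proof of Lemma~\ref{l:modes}. For $s\in S_a$, let $\psi(s)$ be $\sqrt{qL}$ times the $a$-th basis vector of $\R^q$. The matrix $(W(s_a,s_{a'}))$ has norm at most $qL$, so
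\begin{equation}\label{e:psi}
W(\sigma,\sigma)+|\sigma(\psi)|^2\ge-\tfrac18\|\sigma\|^2 .
\end{equation}
The maps $\phi_i=\psi/\sqrt n$ satisfy~\eqref{e:modes2}. For $n\ge8L$ they also satisfy~\eqref{e:modes1}: apply~\eqref{e:psi} to $\sigma=\sum_i\sigma_i$ and remove the diagonal terms of $W$. We use these maps, with $Y=\sqrt n\,Y_0$, where $Y_0\subset\R^q$ is the closed ball of radius $\sqrt{qL}$ about the origin.

On $X_0=[0,B]\times Y_0$ define
\[
\mathcal G(\beta,y)=\min_{\rho\in\cP}\Bigl[\cF_\beta(\rho)+\tfrac12|\rho(\psi)-y|^2\Bigr],\qquad
\cJ(\beta,y)=\mathcal G(\beta,y)-\min_{y'\in Y_0}\mathcal G(\beta,y').
\]
By~\eqref{e:psi} the functional in brackets is strongly convex. The proof of Lemma~\ref{l:dual} therefore applies without change to the pair $\cI,\cJ$. With $o=(0,m(\psi))$, it shows that $\cM$ is homeomorphic to $\{\cJ=0\}$, and that
\[
\gamma=\Gamma(\cJ),\qquad\gamma_0=\sup_{\cJ(u)=0}H_\cJ(u,o).
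\]

For $\mu\in\cP^n$ let $\rho=\frac1n\sum_i\mu_i$. Then $\mu(\Phi)=\sqrt n\,\rho(\psi)$, and convexity of entropy gives $F_\beta(\mu)\ge n\cF_\beta(\rho)-C$. When all the $\mu_i$ coincide, $F_\beta(\mu)=n\cF_\beta(\rho)+O(1)$. Consequently
\begin{equation}\label{e:scale}
J(\beta,\sqrt n\,y)=n\cJ(\beta,y)+O(1)\qquad\text{uniformly on }X_0 .
\end{equation}
From now on we identify $X$ with $X_0$ by this scaling.

To prove convergence from a warm start we must exclude traps at arbitrarily small heights. This needs no extra hypothesis, because $\mathcal G$ is automatically analytic.

\begin{lemma}\label{l:tame}
The connected components of $\{\cJ=0\}$ are path connected. There is $\theta>0$ such that $H_\cJ(u,o)\le\max\{\cJ(u),\gamma_0\}$ whenever $\cJ(u)\le\theta$.
\end{lemma}

\begin{proof}
For a bounded measurable function $h$ let $\rho_h\propto e^{-h}m$. The minimizer defining $\mathcal G(\beta,y)$ also minimizes the entropy plus the linearization of the other terms. So it equals $\rho_h$, where
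\begin{equation}\label{e:EL}
h-\beta V-\beta\int W(\cdot,t)\,\rho_h(dt)-\psi\cdot\bigl(\rho_h(\psi)-y\bigr)=0 .
\end{equation}
The minimizer is continuous in $(\beta,y)$, so this $h$ is continuous in the supremum norm.

The left side of~\eqref{e:EL} is an analytic function of $(h,\beta,y)$ with values in the Banach space of bounded measurable functions. Its derivative in $h$ is
\[
g\mapsto g+\int K(\cdot,t)\,\sigma(dt),\qquad\sigma=(g-\rho_h(g))\rho_h,
\]
where $K(s,t)=\beta W(s,t)+\psi(s)\cdot\psi(t)$. This is the identity plus a compact operator, since $W$ is Lipschitz and the second part of $K$ has finite rank. Suppose $g$ is in its kernel. Integrating against $\sigma$, and using~\eqref{e:psi} and $\|\sigma\|^2\le\var_{\rho_h}(g)$, gives
\[
0=\var_{\rho_h}(g)+K(\sigma,\sigma)\ge\tfrac78\var_{\rho_h}(g).
\]
So $\sigma=0$, and then $g=0$. By the Fredholm alternative the derivative is invertible. The analytic implicit function theorem now shows that, near each point of $X_0$, the function $\mathcal G$ is the restriction of a real analytic function.

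As $X_0$ is compact and semialgebraic, $\mathcal G$ is globally subanalytic. We use two facts about globally subanalytic sets~\cite{DM}. They are closed under first-order definitions over the ordered field $\R$. Each has finitely many connected components, all path connected. In particular $\cJ$ and its sublevel sets are globally subanalytic, which proves the first assertion.

The set of values of $\cJ$ at local minimizers is also globally subanalytic. It is countable, since each such value is the minimum of $\cJ$ over a member of a countable base. Hence it is finite. Let $\theta>0$ be smaller than all its positive elements.

Let $\cJ(u)\le\theta$, and consider the component of $\{\cJ\le\cJ(u)\}$ containing $u$. It is compact, path connected, and at positive distance from the other components. A minimizer of $\cJ$ on it is therefore a local minimizer on $X_0$, and so is a zero of $\cJ$. Joining $u$ to this zero, and the zero to $o$, proves the second assertion.
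\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}]
If $\cM$ is connected, then $\{\cJ=0\}$ is path connected by Lemma~\ref{l:tame}, so $\gamma_0=0$. Otherwise $\{\cJ=0\}$ is the union of two nonempty compact sets at distance $2\epsilon>0$. Every path from one to the other meets the compact set of points at distance exactly $\epsilon$ from the first. On that set $\cJ$ has a positive minimum, so $\gamma_0>0$.

By~\eqref{e:scale}, $\Gamma=\gamma n+O(1)$. Item~(1) follows from Theorem~\ref{t:main}.

For item~(2), round $o$ to a vertex $v_0$ and return to~\eqref{e:sum}. If $\cJ(v)\le\theta$, then Lemma~\ref{l:tame} and~\eqref{e:scale} give $H_J(v,v_0)\le J(v)+\gamma_0n+CR$, and we apply Lemma~\ref{l:path}. Every other term of the sum is at most $Ce^{-\theta n}\|f\|_\infty^2$. Thus $P_\st$ satisfies the weak Poincar\'e inequality~\eqref{e:weak} with
\[
\alpha=n^Ce^{\gamma_0n},\qquad\delta=n^Ce^{-\theta n}.
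\]
By Lemma~\ref{l:transfer} so does $P_\pt$, after increasing $C$. We conclude in the usual way~\cite{RW}. The density $f_t$ of $\lambda P^t$ is bounded by $D$. Since $P$ is non-negative definite,
\[
\var_\pi(f_{t+1})\le\var_\pi(f_t)-\cE(f_t)\le\Bigl(1-\frac1\alpha\Bigr)\var_\pi(f_t)+\frac{\delta D^2}\alpha .
\]
Hence $\var_\pi(f_t)\le D^2(e^{-t/\alpha}+\delta)$, which gives item~(2).

For item~(3), choose a zero $u$ of $\cJ$ such that $h=H_J(u,o)\ge\gamma_0n-C$. Let $O$ be the component of $\{J<h\}$ containing $u$. It does not contain $o$. The function $J(0,\cdot)$ is convex, being a partial infimum of a jointly convex functional, and it vanishes at $o$. So $O$ does not meet $\{\beta=0\}$. The indicator $\chi$ of Lemma~\ref{l:cut} therefore vanishes under the hot start. At every time the law of the chain has density at most $N+1$, so
\[
\lambda P_\st^t(\chi=1)\le2t(N+1)\,\cE_\st(\chi)\le t\,n^Ce^{-\gamma_0n}.
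\]
On the other hand $J(u)\le C$, and Lemma~\ref{l:cut} gives $\pi_\st(\chi=1)\ge n^{-C}$ for large $n$. Item~(3) follows after increasing $C$.
\end{proof}

\begin{example}[The two exponents can differ]\label{x:potts}
For the three-state Potts model, $S=\{1,2,3\}$, $V=0$ and $W(s,t)=-\one_{s=t}$. For $\beta<\beta_c=4\log2$ the uniform measure $m$ is the only minimizer of $\cF_\beta$. At $\beta_c$ the minimizers are $m$ and the permutations of $\rho_*=(2/3,1/6,1/6)$~\cite{EW}. So $\gamma_0=0$ for every $B<\beta_c$.

For $\beta\le\beta_c$ we have $\cI(\beta,\rho)=\Ent(\rho)-\frac\beta2(\sum_s\rho(s)^2-\frac13)$, which is non-increasing in $\beta$. On a small circle around $\rho_*$ in the simplex it is therefore at least some $\epsilon>0$, for all $\beta\le\beta_c$. It follows that $\gamma\ge\epsilon-\cI(B,\rho_*)$, which is positive when $B<\beta_c$ is near $\beta_c$. For such $B$ there is no phase transition in $[0,B]$, and simulated tempering converges in polynomial time from the hot start. Nevertheless both spectral gaps are exponentially small.
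\end{example}

\appendix

\section{Tools for comparing the two chains}\label{a:tools}

The first assertion of Lemma~\ref{l:transfer} goes back to Zheng~\cite{Zheng}. For the second we follow a single replica through the ladder while the others stay frozen. This controls its conditional variance only under a constraint on the other replicas. We then remove the constraint, a step reminiscent of the theory of kinetically constrained models~\cite{MT}.

\begin{proof}[Proof of Lemma~\ref{l:transfer}]
Recall that $\pi_l$ and $\pi_{l+1}$ are comparable up to constant factors. In particular, swaps and temperature updates within the ladder are accepted with probability at least $c$.

Given $f$, let $g(\bx)=\sum_lf_l(x^l)$. Then $\var_{\pi_\pt}(g)=\sum_l\var_{\pi_l}(f_l)$ and $\cE_\pt(g)\le C\cE_\st(f)$. Moreover,
\[
\bigl(\pi_{l+1}(f_{l+1})-\pi_l(f_l)\bigr)^2\le C\var_{\pi_l}(f_l)+C\int(f_{l+1}-f_l)^2\,d\pi_l .
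\]
Hence $\var_{\pi_\st}(f)\le n^C\cE_\st(f)/\gap(P_\pt)$, which is the first assertion.

For the converse, assume~\eqref{e:weak}, let $g$ be any bounded function, and let $\bx\sim\pi_\pt$.

\textbf{Step 1: Energy fluctuations.} Put $\tau=(B-b)/N$, $e_l=\pi_l(U)$ and $\xi_l=\tau(U(x^l)-e_l)$. Choose a constant $a\le C$ with $\tau\operatorname{osc}U\le a$. The $\xi_l$ are independent and centered, and $|\xi_l|\le a$. Since $\partial_\beta\pi_\beta(U)=-\var_{\pi_\beta}(U)$, we have $\var(\xi_l)\le e^a\tau(e_l-e_{l+1})$, where we set $\beta_{N+1}=B+\tau$. So $\sum_l\var(\xi_l)\le ae^a$.

For an interval $A\subset\{0,\dots,N\}$ let $\xi(A)=\sum_{l\in A}\xi_l$. From $\E e^{\pm\xi_l}\le1+e^a\var(\xi_l)$ we get $\E e^{\pm\xi(A)}\le C$. We may thus fix $K=2\log n+C$ such that
\begin{equation}\label{e:union}
\sum_A\PP\bigl(|\xi(A)|>K\bigr)\le\tfrac18 .
\end{equation}
Let $G$ be the event that $|\xi(A)|\le K$ for all intervals $A$. It has probability at least $7/8$.

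\textbf{Step 2: Resampling a free replica.} Let $M=5K+3a$. Call level $p$ \emph{free} if $\xi((p,l])\ge-M$ for all $l>p$, and $\xi([l,p))\le M$ for all $l<p$. This condition does not involve $x^p$. Put $\Sigma_l=\xi([0,l))$ for $0\le l\le N+1$. Then $p$ is free whenever $\Sigma_p$ and $\Sigma_{p+1}$ are both at most $\min\Sigma+M$.

Let $\mathbf y$ be the list $\bx$ with $x^p$ deleted, and let $\iota_l(x,\mathbf y)$ be the list obtained by inserting $x$ at position $l$. When $x\sim\pi_l$ independently of $\mathbf y$, the density of $\pi_\pt$ with respect to the law of $\iota_l(x,\mathbf y)$ is
\[
\prod_{p<j\le l}\frac{d\pi_{j-1}}{d\pi_j}(x^j)\quad\text{if }l\ge p,\qquad
\prod_{l\le j<p}\frac{d\pi_{j+1}}{d\pi_j}(x^j)\quad\text{if }l<p .
\]
Because $\tau e_{j+1}\le\log(Z_{\beta_j}/Z_{\beta_{j+1}})\le\tau e_j$, the logarithms of these products are at least $\xi((p,l])-a$ and $-\xi([l,p))-a$, respectively. If $p$ is free, the density is therefore at least $e^{-M-a}$ for every $l$.

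Apply~\eqref{e:weak} to $f_{\mathbf y}(l,x)=g(\iota_l(x,\mathbf y))$. Under $\iota$, a Metropolis update becomes a Metropolis update of one replica, and a temperature update becomes a swap. The density bound thus gives $\E[\one_{p\text{ free}}\,\cE_\st(f_{\mathbf y})]\le Ce^M\cE_\pt(g)$. Also $\var(g\,|\,\mathbf y)\le(N+1)\var_{\pi_\st}(f_{\mathbf y})$. Since $e^M\le n^C$, we conclude that
\begin{equation}\label{e:free}
\E\bigl[\one_{p\text{ free}}\var(g\,|\,\mathbf y)\bigr]\le\Theta:=n^C\bigl(\alpha\,\cE_\pt(g)+\delta\|g\|_\infty^2\bigr).
\end{equation}

\textbf{Step 3: Removing the constraint.} We assign an interval $A(\bx)$ to each $\bx$. If $\bx\in G$, take the whole ladder. Otherwise let $l_0$ be the first minimizer of $\Sigma$, and let $l_1$ be the index nearest to $l_0$ with $\Sigma_{l_1}>\Sigma_{l_0}+K$, taking the smaller one in case of a tie. Put $A(\bx)=[\min\{l_0,l_1\},\max\{l_0,l_1\})$, so that $|\xi(A(\bx))|>K$. In both cases,
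\[
\Sigma_p,\ \Sigma_{p+1}\le\min\Sigma+K+a\qquad\text{for all }p\in A(\bx).
\]

Let $\bx'$ be an independent copy of $\bx$. Write $\bx[A]$ for $\bx$ with the replicas in $A$ replaced by those of $\bx'$. Pass from $\bx$ to $\bx[A]$ by replacing one replica at a time, from left to right. If $A=A(\bx)$ and $\bx'\in G$, the partial sums of every intermediate list differ from $\Sigma$ by at most $2K+a$. By the choice of $M$, each level is then free when it is replaced.

For a deterministic $A$, each of these replacements resamples one coordinate of a list with law $\pi_\pt$. So~\eqref{e:free}, the Cauchy--Schwarz inequality and a sum over the at most $(N+1)^2$ intervals give
\begin{equation}\label{e:block}
\E\Bigl[\one_{\bx'\in G}\bigl(g(\bx)-g(\bx[A(\bx)])\bigr)^2\Bigr]\le2(N+1)^4\,\Theta .
\end{equation}

Let $g_0=g-\E[g\,|\,G]$, and let $g_1(\bx)$ be the mean of $g_0(\bx[A(\bx)])$ over $\bx'$ conditioned on $\bx'\in G$. Norms below are in $L^2(\pi_\pt)$. By~\eqref{e:block}, $\|g_0-g_1\|^2\le n^C\Theta$. The function $g_1$ vanishes on $G$. For deterministic $A$, the list $\bx[A]$ has law $\pi_\pt$ and is independent of $\xi(A)$. Hence, by~\eqref{e:union},
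\[
\|g_1\|^2\le\frac87\sum_A\E\bigl[\one_{|\xi(A)|>K}\,g_0(\bx[A])^2\bigr]\le\frac17\|g_0\|^2 .
\]
Therefore $\var_{\pi_\pt}(g)\le\|g_0\|^2\le4\|g_0-g_1\|^2\le n^C\Theta$, as required.
\end{proof}

\end{document}
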